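# Single-shot cooperative scattering measurement of coherence at the quantum limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** The coherence of a gas released from an optical lattice can be measured over a whole range of distances in one run, by Bragg scattering from pulses spaced by half the Talbot time. The successive density gratings then commute, so superradiant recoil of any strength leaves later readings unchanged. For every lowest-band many-body state, superfluid or insulating, the record yields the complex first-order correlation function, also at non-integer numbers of lattice periods. Its variance is the minimum allowed by quantum mechanics plus an explicit excess, which vanishes for deep lattices and strong pulses. With two opposed pumps, the effects of pulse duration and stray scattering are bounded and only a few atoms are disturbed. The results are theoretical and assume that collisions are switched off during the flight.

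---

Superradiant scattering from a Bose-Einstein condensate [1] and the amplification of matter waves [2] both depend on atomic coherence, and can therefore be used to probe it [3]. Lu *et al.* [4] applied this idea to a gas released from an optical lattice of period $d$. By varying the delay of a pump pulse sent at the Bragg angle, they obtained the modulus of the global coherence function

$$
\mathfrak g(s)=\frac1N\int d\mathbf r\,\langle\hat\Psi^\dagger(\mathbf r)\hat\Psi(\mathbf r+s\mathbf e_x)\rangle=\frac1N\Big\langle\sum_{j=1}^N e^{ip_js/\hbar}\Big\rangle \tag{1}
$$

with a resolution of one period. Their model requires a macroscopic wavefunction and small depletion. They left open the ultimate precision of the method and its validity outside the superfluid regime.

The same Talbot revivals have since been read with Bragg light [5], by recapture in the lattice [6], and in phase and coherence microscopes [7,8]. Each distance is then obtained in separate destructive runs. Imaging in the far field or behind a matter-wave lens [9,10] gives access to all distances, but also destroys the sample. Light scattered in situ can be nondestructive, but it couples to site densities and nearest-neighbor coherence [11]. A weak continuous probe can follow a matter grating in a single run [12], and the theory of such signals treats the probe as nonperturbing [13]. None of these works provides a nondestructive measurement of $\mathfrak g$ at arbitrary distance with a precision proved to approach the quantum limit.

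Such a measurement is derived here. We solve exactly the scattering of a suitably timed pulse train, for any many-body state and any gain [Eq. (5)]. We then reconstruct $\mathfrak g(s)$ from one record and compare its variance with that of every possible unbiased measurement [Eqs. (8)–(11)]. Several ingredients are known: the commutation of modular position and momentum [14], the addition of phase gratings at Talbot times [13,15], and stroboscopic back-action evasion for oscillators [16]. Their combination into a many-body coherence measurement, and the resulting bounds, are to our knowledge new.

We consider $N$ atoms of mass $m$ released at $t=0$ from the potential $V_0\sin^2(\pi x/d)$, with $V_0>0$. They then move freely along $x$. We set

$$
q=2\pi/d,\qquad v=\hbar q/m,\qquad \omega=\hbar q^2/2m,\qquad T_0=d/v=\pi/\omega .
$$

As in Ref. [4], a far-detuned pump is scattered into the Bragg mode with momentum transfer $\hbar q\mathbf e_x$. We take this to be a single traveling mode, wider than the cloud and selected for instance by a fast ring cavity. Its output is heterodyned with efficiency $\eta$, with the phase referenced to the lattice.

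Pulses are sent at $t=nT_0$, for $n=0,\dots,K$. We first treat them as instantaneous and ignore other optical modes; both restrictions are lifted below. In the interaction picture, pulse $n$ acts as [17]

$$
U_n=\exp\!\big[\sqrt\lambda\,(Z_na_n^\dagger-Z_n^\dagger a_n)\big]. \tag{2}
$$

Here $a_n$ is the outgoing light mode, initially empty, and $\lambda$ is the mean number of photons that one isolated atom would scatter into it. The grating operator is $Z_n=(-1)^nZ(nT_0)$, where $Z(t)=\sum_jz_j(t)$ and $z(t)=e^{iq(x+pt/m)}$. The sign is absorbed in $a_n$. Equation (2) includes stimulated scattering and depletion to all orders.

The choice of timing follows from the Baker-Campbell-Hausdorff formula:

$$
z(t)=e^{i\omega t}e^{iqx}e^{ipvt/\hbar},\qquad z(t)z(t')=e^{2i\omega(t-t')}z(t')z(t). \tag{3}
$$

Two gratings thus commute if and only if their times differ by a multiple of $T_0$. Let $\theta=qx$ and $\phi=pd/\hbar$, both modulo $2\pi$. These are the position within a lattice cell and the quasimomentum. They commute and label a complete basis for the axial motion [14]. Equation (3) gives

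$$
Z_n=\sum_j e^{i(\theta_j+n\phi_j)} .
$$

In this basis every $U_n$ is a displacement of the light field. The whole train maps an arbitrary initial wavefunction to

$$
\Psi(\boldsymbol\theta,\boldsymbol\phi)\;\bigotimes_{n=0}^K\big|\sqrt\lambda\,Z_n(\boldsymbol\theta,\boldsymbol\phi)\big\rangle , \tag{4}
$$

where the kets are coherent states. The normalized heterodyne record is therefore distributed exactly as

$$
y_n=\sum_je^{i(\theta_j+n\phi_j)}+\nu_n,\qquad \mathbb E|\nu_n|^2=\frac1{\eta\lambda}. \tag{5}
$$

The variables $(\theta_j,\phi_j)$ are drawn **once** from the initial state and are shared by all readings. The $\nu_n$ are independent circular Gaussian noises. No back-action term appears at any $\lambda$, and the joint distribution of the quasimomenta is left unchanged.

To relate this record to coherence, we assume only that the atoms initially occupy the lowest axial band. Their correlations, temperature and transverse motion are arbitrary. Let $u_l(\phi)$ be the amplitude of the Bloch state $\chi_\phi$ on the momentum $\hbar(\phi+2\pi l)/d$.

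In this plane-wave basis the lattice Hamiltonian is tridiagonal, with off-diagonal elements $-V_0/4$. By the Perron-Frobenius theorem, its ground state is nondegenerate and has $u_l>0$. This isolated eigenvector is analytic in $\phi$ in a strip around the real axis [18]. The Debye-Waller factor

$$
F(\phi)=\int d\theta\,e^{i\theta}|\chi_\phi(\theta)|^2=\sum_lu_lu_{l+1} \tag{6}
$$

is consequently real, positive, periodic and analytic.

A lowest-band wavefunction has the form $\psi(\phi_1,\dots,\phi_N)\prod_j\chi_{\phi_j}(\theta_j)$, with transverse labels omitted. Hence, given the $\phi_j$, the $\theta_j$ are independent with densities $|\chi_{\phi_j}|^2$. This conditional law does not depend on $\psi$, so it also holds for mixed states.

Consider now any estimator of the form

$$
\hat\Gamma=c+\frac1N\sum_{n=0}^K(\alpha_ny_n+\beta_ny_n^*), \tag{7}
$$

and define $A(\phi)=\sum_n\alpha_ne^{in\phi}$ and $B(\phi)=\sum_n\beta_ne^{-in\phi}$. Atom $j$ contributes $Ae^{i\theta_j}+Be^{-i\theta_j}$ to the sum. Given the quasimomenta, the mean of $\hat\Gamma$ is thus

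$$
O=\frac1N\sum_j\Gamma(\phi_j),\qquad \Gamma=c+F\,(A+B).
$$

The conditional variances of the atoms add, and each $e^{\pm i\theta_j}$ has variance $1-F^2$. The law of total variance gives

$$
\mathbb E\hat\Gamma=\langle O\rangle,\qquad \operatorname{Var}\hat\Gamma=\Delta^2+\mathcal E,\qquad \Delta^2=\langle O^\dagger O\rangle-|\langle O\rangle|^2, \tag{8}
$$

$$
\mathcal E\le\frac1N\,\overline{(1-F^2)(|A|+|B|)^2}+\frac{\sum_n(|\alpha_n|^2+|\beta_n|^2)}{\eta\lambda N^2}. \tag{9}
$$

The bar is an average over the one-body quasimomentum distribution. Equation (9) is an equality when $B=0$.

The term $\Delta^2$ is the quantum limit, by a standard argument [19]. Let $\Pi(d\gamma)$ be the positive operator measure of any measurement, destructive or not, compressed to the lowest band. If its result $\gamma$ is an unbiased estimate of $\langle O\rangle$ for all lowest-band states, then $\int\gamma\,\Pi(d\gamma)=O$. It follows that

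$$
0\le\int(\gamma-O)^\dagger\,\Pi(d\gamma)\,(\gamma-O)=\int|\gamma|^2\,\Pi(d\gamma)-O^\dagger O .
$$

Its variance is therefore at least $\Delta^2$ in every state. The full cost of the optical readout is $\mathcal E$.

It remains to choose the coefficients. For every real $s$, Eq. (1) reads

$$
\mathfrak g(s)=\overline{\Gamma_s},\qquad \Gamma_s(\phi)=\sum_lu_l^2(\phi)\,e^{i(\phi+2\pi l)s/d}.
$$

The function $\Gamma_s/F$ is periodic. It is analytic and bounded in a strip, uniformly for $0\le s\le d$, and $\Gamma_{s+d}=e^{i\phi}\Gamma_s$. Its Fourier coefficients thus obey $|h_r|\le C_0e^{-\kappa|r-s/d|}$, where $C_0$ and $\kappa>0$ depend only on the lattice depth.

We take $c=\beta_0=0$, $\alpha_r=h_r$ for $0\le r\le K$, and $\beta_r=h_{-r}$ for $1\le r\le K$. With $H=\sup_s\sum_r|h_r|<\infty$, we obtain

$$
|\mathbb E\hat\Gamma-\mathfrak g(s)|\le\sum_{|r|>K}|h_r|,\qquad
\mathcal E\le H^2\left[\frac{1-\min F^2}{N}+\frac1{\eta\lambda N^2}\right]. \tag{10}
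$$

The first bound also limits the difference between the values of $\Delta$ for $\Gamma$ and for $\Gamma_s$. For $K\ge s_{\max}/d+\kappa^{-1}\ln N$, it is $O(1/N)$.

One record therefore gives the modulus and phase of $\mathfrak g(s)$ for **all real** $|s|\le s_{\max}$, at any lattice depth and in any quantum phase. The excess variance is $O(1/N)$ once $\lambda\gtrsim1/N$. At that strength a coherent sample scatters of order one photon per atom in each pulse, far beyond small depletion.

The result is simplest in a deep lattice. The Hellmann-Feynman theorem gives $F=1-2\,\partial E/\partial V_0$, where $E(\phi)$ is the band energy. Thus $F\simeq1-\sqrt{E_r/V_0}$, with $E_r=\hbar\omega/4$. The dependence on $\phi$ is exponentially small, of order $10^{-4}$ at $36\,E_r$, and we neglect it in the examples.

For $n\ge1$ and any constant $c$ fixed in advance, $\hat g_n=c+(y_n-cy_0)/NF$ is then an unbiased estimate of $g_n=\mathfrak g(nd)$. Inserting $A=(e^{in\phi}-c)/F$ and $B=0$ in Eq. (9) gives

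$$
\operatorname{Var}\hat g_n=\Delta_n^2+\frac{1-F^2}{NF^2}\Big(1-|g_n|^2+|c-g_n|^2\Big)+\frac{1+|c|^2}{\eta\lambda N^2F^2}. \tag{11}
$$

As $V_0$ and $\lambda$ increase, this tends to the quantum limit for every state and for all $n\le K$ simultaneously. Two cases show what happens at finite depth, for strong pulses.

For a pure condensate, $\Delta_n^2=(1-|g_n|^2)/N$. A single reading ($c=0$) has variance $(1-F^2|g_n|^2)/NF^2$, which exceeds this limit by an unbounded factor as $|g_n|\to1$. With $c=g_n$ the variance is only $\Delta_n^2/F^2$, or 1.44 times the limit at $36\,E_r$. The gain arises because $y_0$ and $y_n$ contain the same zero-point positions $\theta_j$. A value of $c$ from an earlier run suffices, since its error enters quadratically.

For a Mott state with $\bar n$ bosons in one orbital on each of $M$ adjacent sites, $O=N^{-1}\sum_ib_i^\dagger b_{i+n}$. Its terms create orthogonal vectors whose squared norms sum to $N+\bar n^2(M-n)$, for $1\le n\le M$. Hence $g_n=0$ and

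$$
\Delta_n^2=\frac{1+\bar n(1-n/M)}{N}.
$$

Take $M\approx160$ and $N=2\times10^5$, comparable to Ref. [4]. No unbiased single-run measurement can then do better than $\Delta_n\approx0.08$ for $n\le10$. At $36\,E_r$, the second term of Eq. (11) with $c=0$ raises the variance by less than $0.05\%$.

We can also determine what the recoil signal of Ref. [4] measures in the single-mode case. By Eq. (4), pulse $n$ transfers the mean momentum $\hbar q\lambda\langle|Z_n|^2\rangle$ at any gain, and

$$
\frac{\langle|Z_n|^2\rangle}{N^2F^2}=|g_n|^2+\Delta_n^2+\frac{1-F^2}{NF^2}.
$$

For large $N$, the identification of the gain with $|g_n|^2$ therefore depends on $\Delta_n$ being small, whether or not the gas is superfluid. It holds for the Mott state above a floor of about $1/M$. It fails for a long condensate whose quasimomentum varies from run to run: the recoil then stays near its maximum although $g_n$ decays. The field measurement (7) has no such bias.

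We now include finite pulse duration and scattering into other modes. For this purpose we use two opposed pumps of equal intensity, offset in frequency so that they do not interfere. The single-atom rates for momentum transfers $\pm\hbar\mathbf Q$ are then equal, $\gamma_{\mathbf Q}=\gamma_{-\mathbf Q}$.

The pulses are square and occupy $[nT_0,nT_0+\tau]$, with $\tau<T_0$. The two detected channels $\pm q\mathbf e_x$ share the strength $\lambda$ equally. All other channels with $Q_x\ne0$ have total strength $\lambda/C$ per pulse, so $C$ plays the role of a cooperativity. We write $\Lambda=(K+1)\lambda$.

In the Markov approximation the coupling is

$$
i\hbar\sum_{\mathbf Q}\sqrt{\gamma_{\mathbf Q}}\,\big[a_{\mathbf Q}^\dagger(t)-a_{-\mathbf Q}(t)\big]\sum_je^{i\mathbf Q\cdot\mathbf r_j(t)} .
$$

The bracketed fields commute with each other and with their adjoints at all times. They act as a classical Gaussian potential common to all atoms. One-body averages consequently obey the single-atom master equation, in which kicks $e^{i\mathbf Q\cdot\mathbf r(t')}$ occur at rates $\gamma_{\mathbf Q}$.

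Such a kick multiplies $z(t)$ by $e^{iQ_xv(t-t')}$. The vacuum average of the full Heisenberg operator $z_j^H(t)$ is thus $e^{-D}z_j(t)$, where

$$
D=\int_0^tdt'\sum_{\mathbf Q}\gamma_{\mathbf Q}(t')\,[1-\cos Q_xv(t-t')]\le2\Lambda\xi,\qquad \xi=\omega^2\tau^2+\frac1C .
$$

The inequality holds for $t$ within any pulse, because $t-t'$ is then within $\tau$ of a multiple of $T_0$. Since $z_j^H$ and $z_j$ are unitary,

$$
\|(z_j^H-z_j)\Psi\|^2=2(1-e^{-D})\le4\Lambda\xi .
$$

Summing over atoms gives $\|(Z^H-Z)\Psi\|\le2N\sqrt{\Lambda\xi}$, and likewise for the adjoints.

The reading $y_n$ is now the average of the $+q$ output and the conjugate of the $-q$ output. It equals the pulse average of $(-1)^nZ^H$ plus vacuum noise of variance $1/\eta\lambda$ [17]. These outputs commute, so the root-mean-square (rms) error is $\|(\hat\Gamma-\langle O\rangle)\Psi\|$. We evaluate this norm with $Z$ in place of $Z^H$, and bound the remainder as above.

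By Eq. (3), each atom contributes $e^{in\phi}\bar z$ to $y_n$, where $\bar z=\tau^{-1}\int_0^\tau z(t)\,dt$. This operator conserves $\phi$ and has norm at most one. Let $F_\tau=\langle\chi_\phi|\bar z|\chi_\phi\rangle$. Then $(A\bar z+B\bar z^\dagger)\chi_\phi$ is the sum of $(AF_\tau+BF_\tau^*)\chi_\phi$ and an out-of-band vector of norm at most $(|A|+|B|)\sqrt{1-|F_\tau|^2}$.

The in-band part, the out-of-band parts of different atoms, and the noise are mutually orthogonal. Their squared norms give $\Delta^2$ and the bound (9) again, now with $\Gamma=c+AF_\tau+BF_\tau^*$ and with $|F_\tau|^2$ in place of $F^2$. The triangle inequality yields

$$
\text{rms error}\le\sqrt{\Delta^2+\mathcal E}+2\sqrt{\Lambda\xi}\,\sum_n(|\alpha_n|+|\beta_n|). \tag{12}
$$

In a deep lattice with $\tau\ll T_0$, $F_\tau$ is again constant and close to $F$. Take $c=0$ and $\lambda^{-1}=2N\sqrt{\eta(K+1)\xi}$. Photon noise and all residual back-action then add at most

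$$
\frac1{|F_\tau|}\sqrt{\frac8N}\,\left[\frac{(K+1)\,\xi}{\eta}\right]^{1/4} \tag{13}
$$

to the rms error of each $\hat g_n$. For $N=2\times10^5$, $T_0=40\ \mu$s, $V_0=36\,E_r$, $\tau=1\ \mu$s, $C=1$ and $\eta=1/2$, this is below $0.02$ for ten distances read in $0.4$ ms. Reaching the limit $\Delta_n$ of a nearly coherent gas requires smaller $\xi$.

With opposed pumps the measurement is also nearly nondestructive. In the interaction picture, the master equation turns the axial one-body density matrix $\varrho$ into $(1-P)\varrho+P\varrho'$. Here $\varrho'$ is a density matrix and $P\le\Lambda(1+1/C)$ is the probability of an axial kick. In the example above, $NP<5$.

The free flight itself can be undone with matter-wave lenses [9,10]. On $(x,p/m\Omega)$, a flight of duration $t$ is a shear $S$, and a harmonic trap of frequency $\Omega$ applied for a time $t'$ is a rotation $R$. Since

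$$
\operatorname{tr}RS=2\cos\Omega t'-\Omega t\sin\Omega t',
$$

the choice $\tan\Omega t'=2/\Omega t$ gives $(RS)^2=-1$. Four such cycles, with light only during the first flight, restore the axial motion. The gas can then be recaptured with fewer than five atoms outside the lowest band on average.

Two assumptions limit these results. The first is the single band. Without it, Eq. (5) remains exact, but the reconstruction is replaced by an inequality. For $m_n=\mathbb Ey_n/N$, the Cauchy-Schwarz inequality for the covariance of $e^{i\theta}$ and $e^{i(\theta+n\phi)}$ gives

$$
|g_n-m_0^*m_n|^2\le(1-|m_0|^2)(1-|m_n|^2).
$$

The second assumption is the absence of pair forces during the flight, whether collisional or light induced. For instantaneous pulses, only a pair potential $W$ can change $\langle Z_n\rangle$. Define

$$
N\bar\mu=\sup_{s,t}\sum_{i\ne j}\langle|W(\mathbf r_i-\mathbf r_j+s\mathbf e_x)|\rangle_t .
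$$

Each $z_i$ translates atom $i$ along $x$. Applying the Cauchy-Schwarz inequality to both terms of $[W_{ij},z_i]$ gives $|d\langle Z_n\rangle/dt|\le2N\bar\mu/\hbar$. The bias of $m_n$ is thus at most $2\bar\mu nT_0/\hbar$. This bound is not small for the dense rubidium cloud of Ref. [4]. Interactions must be reduced at release, as is also known for Talbot interferometry [20]. Interactions before release are unrestricted as long as they preserve the band.

In conclusion, Bragg pulses spaced by $T_0$ turn cooperative scattering into a back-action-free measurement of coherence. One run gives the complex global correlation function over a chosen range, for any lowest-band state, with a variance that approaches the quantum limit. Unlike the coherence microscopes [7,8,10], the method does not resolve where in the cloud the coherence lies. It needs no imaging, however, and can return the gas to the lattice, so that the coherence of one sample could be followed through a phase transition.
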